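\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Injective Labeled Oriented Trees have Locally Indicable and Coherent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 2-complex of an injective labeled oriented tree has non-positive immersions, and that its fundamental group is locally indicable and coherent. This strengthens the asphericity theorem of Harlander and Rosebrock and answers their question on local indicability. The main tool is a relative form of the cycle-free condition for Adian presentations. We also give a reduced, non-injective labeled oriented tree whose complex does not have non-positive immersions. This disproves a conjecture of Wise.
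\end{abstract}

\section{Introduction}

Whitehead asked whether asphericity of a 2-complex passes to its subcomplexes. Since the work of Howie \cite{How83,How85}, the complexes of labeled oriented trees have been the main test case. Their groups include all classical knot groups. Knot groups are {\em locally indicable} (every non-trivial finitely generated subgroup maps onto $\mathbb Z$) and {\em coherent} (every finitely generated subgroup is finitely presented), but the proofs use 3-manifold topology. We establish both properties for injective labeled oriented trees, where no 3-manifold is available in general.

A {\em labeled oriented tree} (LOT) is a finite tree $\cP$ in which every edge has an orientation and carries a vertex as its label. An edge from $x$ to $y$ with label $z$ is written $[x,z,y]$. The group $G(\cP)$ has the vertices as generators and a relation $xz=zy$ for each edge $[x,z,y]$. The standard 2-complex of this presentation is $K(\cP)$. The LOT is {\em injective} if distinct edges have distinct labels.

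An {\em immersion} is a locally injective combinatorial map. A 2-complex $K$ has {\em non-positive immersions} if every finite connected 2-complex $X$ that immerses in $K$ is contractible or has $\chi(X)\le 0$. This is the strong form of the property, called {\em contracting} in \cite{Wi22}.

Our main result is the following.

\begin{theorem}\label{main}
Let $\cP$ be an injective labeled oriented tree. Then
\begin{enumerate}
\item $K(\cP)$ has non-positive immersions;
\item $G(\cP)$ is locally indicable;
\item $G(\cP)$ is coherent.
\end{enumerate}
\end{theorem}

Harlander and Rosebrock proved that $K(\cP)$ is aspherical \cite{HR17}, and later obtained vertex asphericity \cite{HR20}. Asphericity follows from part 2, see \cite{How85}. Part 2 answers the question posed in \cite{HR25}. There it is derived from the unproved hypothesis that all reduced injective LOT-complexes satisfy a condition DR(2). Parts 1 and 2 were known for reduced injective LOTs without boundary reducible sub-LOTs, by results of Huck and Rosebrock \cite{HuR01} and Wise \cite{Wi04}; see \cite[Theorem 4.1]{HR25}. Other sufficient conditions, unrelated to injectivity, are given in \cite{How85,BM23,BM25}. Part 3 confirms, for these complexes, Wise's conjecture that non-positive immersions imply coherence \cite[Conjecture 12.11]{Wi20}.

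Wise also conjectured that every LOT-complex has non-positive immersions (\cite[Conjecture 12.21]{Wi20}, see the account in \cite{BM25}). This is false, so injectivity cannot be dropped from part 1.

\begin{theorem}\label{counter}
There is a reduced labeled oriented tree $\cP$ with $13$ vertices and $G(\cP)\cong\mathbb Z$ such that finite connected 2-complexes of arbitrarily large Euler characteristic immerse in $K(\cP)$.
\end{theorem}

We do not decide whether all LOT-complexes are aspherical, or whether all LOT-groups are locally indicable.

Some more terminology is needed. A {\em sub-LOT} is a subtree that has at least one edge and contains the labels of all its edges. A LOT is {\em prime} if it has no sub-LOT other than itself. It is {\em compressed} if no edge is labeled by one of its endpoints, and {\em boundary reducible} if some vertex of valency one is not a label. It is {\em reduced} if it is compressed, is not boundary reducible, and no two edges with the same label both start or both end at a common vertex.

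The paper is organized as follows. Section \ref{sec:imm} collects facts on immersions and gives a criterion for coherence. Section \ref{sec:test} contains a relative test for non-positive immersions, and Section \ref{sec:level} shows that the test also preserves the coherence criterion. Neither section refers to LOTs. Theorems \ref{main} and \ref{counter} are proved in Sections \ref{sec:proof} and \ref{sec:counter}. Section \ref{sec:further} treats non-injective LOTs with an injective quotient, Adian presentations, and virtual knots.

\section{Immersions and perfect kernels}\label{sec:imm}

All 2-cells are attached along non-empty closed edge paths. A combinatorial map $X\to K$ is an immersion exactly when it is injective on the link of every vertex. In that case an edge path in $K$ has at most one lift with a given initial vertex, and distinct corners at a vertex of $X$ have distinct images. In this section $K$ is a finite 2-complex with a single vertex, and $\widetilde K$ is its universal cover.

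The following form of Stallings folding is standard; compare \cite{Wi22,LW20}.

\begin{lemma}\label{fold}
Let $B$ be a group given by a finite presentation and let $\varphi\colon B\to\pi_1(K)$ be a homomorphism. For each generator choose an edge loop representing its image. Then there is an immersion $f\colon X\to K$, with $X$ finite and connected, such that the chosen loops have closed lifts at a base vertex and these lifts define an epimorphism $\psi\colon B\to\pi_1(X)$ with $f_*\psi=\varphi$.
\end{lemma}

\begin{proof}
Start with a wedge of subdivided circles that map to the chosen loops. In the free group $\pi_1(K^{(1)})$, each relator of $B$ becomes a product of conjugates of boundaries of 2-cells and their inverses. For each factor attach, at the base vertex, an arc with a disc at its far end, mapping to the conjugating path and the 2-cell. This does not change the fundamental group.

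Now identify edges with the same image and a common initial or terminal vertex for as long as possible. Then identify 2-cells that have the same image and the same attaching path. These operations are surjective on fundamental groups, and the result is an immersion $X\to K$. Since $\pi_1(X^{(1)})$ injects into $\pi_1(K^{(1)})$, the relators of $B$ hold in $\pi_1(X)$.
\end{proof}

\begin{lemma}[Wise {\cite[Theorem 3.3]{Wi22}}]\label{li}
If $K$ has non-positive immersions, then $\pi_1(K)$ is locally indicable.
\end{lemma}

\begin{proof}
A finitely generated subgroup $A$ with finite abelianization is the image of a finitely presented group $B$ with finite abelianization. The complex $X$ of Lemma \ref{fold} has first Betti number $0$, so $\chi(X)\ge1$. Hence $X$ is contractible and $A=1$.
\end{proof}

For coherence we use the following result.

\begin{theorem}[Jaikin-Zapirain and Linton {\cite[Theorem 1.2]{JL25}}]\label{jl}
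If the attaching paths of $K$ are cyclically reduced and $K$ has non-positive immersions, then every finitely generated subgroup of $\pi_1(K)$ is of type $\mathrm{FP}_2(\mathbb Z)$.
\end{theorem}

A group of type $\mathrm{FP}_2(\mathbb Z)$ is the quotient of a finitely presented group by a perfect normal subgroup. The next condition rules out these perfect kernels.

\begin{definition}
The complex $K$ has {\em property (H)} if every connected 2-complex $Y$, finite or not, that immerses in $\widetilde K$ and has $H_1(Y;\mathbb Z)=0$ is simply connected.
\end{definition}

A circle has non-positive immersions and property (H).

\begin{proposition}\label{coherent}
Suppose that the attaching paths of $K$ are cyclically reduced and that $K$ has non-positive immersions and property (H). Then $\pi_1(K)$ is coherent.
\end{proposition}

\begin{proof}
Let $A=F/R$ be a subgroup of $\pi_1(K)$, with $F$ free of finite rank. By Theorem \ref{jl}, finitely many elements of $R$ generate the module $R/[R,R]$. Let $S$ be their normal closure in $F$. Then $B=F/S$ is finitely presented and the kernel $R/S$ of $B\to A$ is perfect.

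Apply Lemma \ref{fold} to $B\to A\le\pi_1(K)$. The kernel $N$ of $f_*$ equals $\psi(R/S)$, so it is perfect. The cover of $X$ with fundamental group $N$ immerses in $\widetilde K$. Property (H) gives $N=1$, and so $A\cong\pi_1(X)$.
\end{proof}

\section{A relative test for non-positive immersions}\label{sec:test}

Let $K_1,\ldots,K_m$ be finite 2-complexes, each with a single vertex. For each $i$ fix a set of edge loops in $K_i$, the {\em syllables of type $i$}. We require that {\em no non-empty product of syllables of type $i$ is null-homotopic in $K_i$}. A {\em positive word} is a non-empty sequence of syllables of any types.

Let $K$ be obtained from $K_1\vee\cdots\vee K_m$ by attaching finitely many 2-cells, the {\em outer cells}, each along a loop $UV^{-1}$ with $U$ and $V$ positive words. The {\em left graph} has vertices $1,\ldots,m$ and one edge for each outer cell, joining the types of the first syllables of $U$ and $V$. The {\em right graph} is defined in the same way with the last syllables.

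\begin{definition}
The complex $K$ {\em passes the forest test relative to $K_1,\ldots,K_m$} if its left and right graphs are forests. Loops and double edges count as cycles.
\end{definition}

If each $K_i$ is a circle whose only syllable is its edge, this is the definition of a cycle-free Adian presentation. In that case Gersten \cite{Ger87} proved asphericity, and Wise \cite[Theorem 11.4]{Wi04} proved non-positive immersions. As in Stallings' lemma \cite{Sta87}, the point is to look at sources and sinks. A relative Stallings test for asphericity was introduced in \cite{HR17}.

We assume for the rest of this section that $K$ passes the test. Let $f\colon X\to K$ be an immersion. A {\em piece of type $i$} is a component of $f^{-1}(K_i)$. It may be a single vertex. Every vertex of $X$ lies in exactly one piece of each type. A {\em step of type $i$} is a lift to $X$ of a syllable of type $i$, and a {\em directed cycle} is a closed path made of one or more steps. The boundary of an outer cell of $X$ consists of two sequences of steps. Both run from a vertex called the {\em bottom} of the cell to a vertex called its {\em top}. Since $f$ is an immersion, we have:
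\begin{quote}
$(*)$ The outer cells of $X$ with a given bottom correspond to distinct edges of the left graph. Those with a given top correspond to distinct edges of the right graph.
\end{quote}

We pull the pieces of $X$ apart. Take the disjoint union of the vertex set $X^{(0)}$ and of all pieces of all types. For each $v\in X^{(0)}$ and each $i$, join $v$ by an edge $(v,i)$ to its copy in the piece of type $i$. We call these edges {\em stems}. A step $\sigma$ of type $i$ from $v$ to $w$ now determines the path $(v,i)\,\sigma\,(w,i)^{-1}$, and we attach the outer cells along these paths. Call the result $X^*$. Contracting the stems, which form a forest, gives back $X$. So $X^*\simeq X$.

\begin{lemma}\label{free}
Let $\cD$ be a finite set of outer cells of $X$, and consider the steps on their boundaries. Suppose that one of these steps starts at $v$ and none ends at $v$. Then some stem at $v$ is traversed exactly once by the boundaries of the cells of $\cD$. The same holds with ``start'' and ``end'' interchanged.
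\end{lemma}

\begin{proof}
A boundary can pass through $v$ only at the bottom of its cell. It then uses the two stems $(v,i)$ and $(v,j)$, where $ij$ is the corresponding edge of the left graph. By $(*)$ these edges form a non-empty finite forest, which has a vertex of valency one. The second statement follows in the same way from the right graph.
\end{proof}

The main result of this section is:

\begin{theorem}\label{test}
Suppose that $K$ passes the forest test and that each $K_i$ has non-positive immersions. If $X$ is finite and connected, immerses in $K$, and has $\chi(X)>0$, then $X$ is contractible and contains no directed cycle. In particular $K$ has non-positive immersions.
\end{theorem}

\begin{proof}
If $X$ contains a directed cycle, choose one and call it $\gamma$. Otherwise let $\gamma$ be empty. We remove outer cells from $X^*$ by elementary collapses. At each stage, a step is called {\em active} if it is one of the steps of $\gamma$ or of the boundary of a remaining outer cell.

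Suppose that an active step starts at $v$ but none ends there, or the other way round. Then no step of $\gamma$ starts or ends at $v$. By Lemma \ref{free} we can collapse an outer cell across a stem at $v$, and no step that remains active uses this stem. After finitely many such collapses we reach a complex $X'\simeq X$ in which an active step starts at $v\in X^{(0)}$ if and only if one ends at $v$.

Call a stem {\em active} if an active step uses it. The other stems of $X'$ lie on no 2-cell. Delete them, and let $C_1,\ldots,C_k$ be the components of what is left. If $d$ stems were deleted, then $d\ge k-1$ and
\begin{equation}\label{sum}
\chi(X)=\chi(C_1)+\cdots+\chi(C_k)-d .
\end{equation}
A component without active stems is a vertex or a piece. So it is contractible or has Euler characteristic at most $0$.

Let $C$ be a component with an active stem. We claim that $\chi(C)\le0$. Call the stem $(v,i)$ {\em initial} if an active step of type $i$ starts at $v$. Every $v\in X^{(0)}\cap C$ has an active stem, and hence has some number $n(v)\ge1$ of initial stems. By $(*)$, the outer cells of $C$ with bottom $v$ are the edges of a forest on these $n(v)$ stems. So there are at most $n(v)-1$ of them. Summing over $v$, the number of vertices in $X^{(0)}\cap C$ plus the number of outer cells of $C$ is at most the number of initial stems of $C$. Therefore
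\[
\chi(C)\le\sum_Z\bigl(\chi(Z)-t(Z)\bigr),
\]
where $Z$ runs over the pieces in $C$, and $t(Z)$ counts the stems attached to $Z$ that are active but not initial.

If $\chi(Z)\le0$, the summand for $Z$ is not positive. Otherwise $Z$ is contractible. Let $i$ be its type. The steps of type $i$ in $Z$ form no directed cycle, because such a cycle would give a null-homotopic product of syllables in $K_i$. The active steps of type $i$ in $Z$ form a finite non-empty set. So one of them ends at a vertex $w$ at which none of them starts. The stem $(w,i)$ is active and not initial. Thus $t(Z)\ge1=\chi(Z)$, and the claim follows.

Since $\chi(X)>0$, equation (\ref{sum}) now forces $d=k-1$ and $\chi(C_j)=1$ for all $j$. Hence there are no active steps, and $\gamma$ is empty. Moreover, $X'$ consists of contractible complexes joined by edges in the pattern of a tree. So $X$ is contractible.
\end{proof}

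\begin{corollary}\label{nocycle}
Suppose that $K$ passes the forest test and that each $K_i$ has non-positive immersions. Then no positive word is null-homotopic in $K$. Equivalently, $\widetilde K$ contains no directed cycle.
\end{corollary}

\begin{proof}
Suppose that the positive word $U$ is null-homotopic. Apply Lemma \ref{fold} to $B=\langle u\mid u\rangle$, choosing the loop $U$ for $u$. We obtain a finite simply connected $X$ that immerses in $K$ and contains a directed cycle. As $\chi(X)\ge1$, this contradicts Theorem \ref{test}.
\end{proof}

The last lemma of this section needs neither finiteness of $X$ nor an assumption on the $K_i$. For a finite set $\cD$ of outer cells, let $X^*_\cD$ be $X^*$ without the outer cells that are not in $\cD$.

\begin{lemma}\label{collapse}
Let $X\to K$ be an immersion, where $X$ is connected and contains no directed cycle. Then each $X^*_\cD$ collapses to a subcomplex consisting of $X^{(0)}$, all the pieces, and some of the stems. For every piece $Z$, the maps $\pi_1(Z)\to\pi_1(X)$ and $H_1(Z)\to H_1(X)$ are injective.
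\end{lemma}

\begin{proof}
If $\cD\ne\emptyset$, the finitely many steps on the boundaries of its cells form no directed cycle. So Lemma \ref{free} applies at some vertex, and one cell can be collapsed across a stem. Induction gives the first statement. It follows that $Z$ is a retract of every $X^*_\cD$. The second statement holds because every compact subset of $X^*$ lies in some $X^*_\cD$.
\end{proof}

\section{Level sets and property (H)}\label{sec:level}

This section is devoted to the following result.

\begin{theorem}\label{H}
Suppose that $K$ passes the forest test and that each $K_i$ has non-positive immersions and property (H). Then $K$ has property (H).
\end{theorem}

We will choose a height function and pass to the space of components of its level sets. The idea of studying such leaf spaces goes back to Haefliger and Reeb \cite{HaRe57}. We first need a fact about graphs.

Let $R$ be a finite graph with a continuous function $\theta\colon R\to\mathbb R$ that is strictly monotone on each edge. We consider loops made of finitely many paths along which $\theta$ is strictly monotone. The {\em complexity} of such a loop is the number of local maxima of $\theta$ along it. A constant loop has complexity $0$.

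\begin{lemma}\label{graph}
Let $\gamma$ be a null-homologous loop in $R$ of complexity $k\ge1$. If $k=1$, then $\gamma$ is null-homotopic. If $k\ge2$, then $\gamma$ is homotopic to a product of conjugates of loops of complexity less than $k$.
\end{lemma}

\begin{proof}
Write $\gamma=a_1a_2\cdots a_{2k}$, where the odd-numbered arcs ascend and the even-numbered arcs descend. Subdivide $R$ so that they are edge paths. Since $\gamma$ is null-homologous, every edge that it traverses upwards it also traverses downwards, and conversely. If $k=1$, this shows that $a_2$ is the reverse of $a_1$.

Let $k\ge2$. Suppose first that $a_1$ shares an edge with a descending arc $a_j$, where $4\le j\le 2k-2$. Cut $\gamma$ at the two visits of $a_1$ and $a_j$ to the midpoint of this edge. The resulting loops have complexities $j/2$ and $k-j/2+1$, and both are less than $k$.

Otherwise $a_1$ is covered by the closed sets $a_1\cap a_2$ and $a_1\cap a_{2k}$. These contain the upper and the lower endpoint of $a_1$, respectively. Since $a_1$ is connected, some point $x$ lies on all three arcs. Cut $\gamma$ at these three visits to $x$. Two of the resulting loops have complexity at most $1$. The third descends from $x$ along $a_2$, follows $a_3\cdots a_{2k-1}$, and descends to $x$ along $a_{2k}$. It has complexity at most $k-1$.
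\end{proof}

\begin{proof}[Proof of Theorem \ref{H}]
Let $Y\to\widetilde K$ be an immersion with $Y$ connected and $H_1(Y)=0$. Then $Y$ is locally finite, hence countable. By Corollary \ref{nocycle}, neither $\widetilde K$ nor $Y$ contains a directed cycle.

\medskip\noindent{\bf Step 1.} {\em The pieces of $Y$ are simply connected.}

By Lemma \ref{collapse}, the pieces of $\widetilde K$ are simply connected, so they are copies of the $\widetilde K_i$. By the same lemma, each piece $Z$ of $Y$ has $H_1(Z)=0$. Since $Z$ immerses in some $\widetilde K_i$, it is simply connected.

Let $Y^\circ$ be obtained from $Y^*$ by crushing each piece to a point. Then $\pi_1(Y^\circ)\cong\pi_1(Y)$ and $H_1(Y^\circ)=0$.

\medskip\noindent{\bf Step 2.} {\em Finite models with a height function.}

The steps generate a strict partial order on the countable set $Y^{(0)}$. Choosing values one at a time, we find an injective function $\theta\colon Y^{(0)}\to\mathbb R$ that is larger at the end of each step than at its start.

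Let $\cD$ be a finite set of outer cells of $Y$. Let $W$ be a finite set of vertices containing the endpoints of all steps on their boundaries. We build a finite complex $M=M(W,\cD)$ as follows.
\begin{itemize}
\item For each piece $Z$ that meets $W$, take a copy $I_Z$ of the smallest closed interval containing $\theta(W\cap Z)$.
\item For each $v\in W$, identify the points $\theta(v)\in I_Z$ of the $m$ pieces $Z$ containing $v$ to a single vertex $v$.
\item Attach the cells of $\cD$, replacing each step from $v$ to $w$ in a piece $Z$ by the segment of $I_Z$ from $\theta(v)$ to $\theta(w)$.
\end{itemize}
Both sides of a 2-cell ascend strictly from its bottom to its top. So $\theta$ extends to $M$ in such a way that its level sets in each 2-cell are arcs joining the two sides. We fix this extension once for each cell. Enlarging $W$ and $\cD$ gives a map $M\to M'$ that preserves $\theta$ and is injective on the set of 2-cells. We call $M'$ an {\em enlargement} of $M$.

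Suppose that in the second item we join the points to $v$ by stems instead of identifying them. Contracting the stems then gives $M$. Contracting the intervals $I_Z$ gives the finite subcomplex of $Y^\circ$ made of $W$, the stems at $W$, and $\cD$. Both contractions are homotopy equivalences and commute with enlargement, and these subcomplexes exhaust $Y^\circ$. So every loop in $M$ becomes null-homologous in some enlargement. It remains to show that it becomes null-homotopic in some enlargement.

\medskip\noindent{\bf Step 3.} {\em The level sets of $M$ are forests.}

The level set $L=\theta^{-1}(s)$ is a graph with one edge for each 2-cell whose bottom lies below $s$ and whose top lies above $s$. Let $z$ be a non-zero 1-cycle in $L$. It stays a non-zero cycle in the level set of every enlargement, so we may assume that it is null-homologous in $M$. Subdivide $M$ along $L$ and write $z=\partial c$ for a 2-chain $c\ne0$.

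By symmetry we may assume that the support of $c$ reaches above $s$. Let $v$ be its highest point. Then $v\in W$, and a cell of the support can meet $v$ only at its top. At most one edge of each type arrives at $v$ from below. By $(*)$, the cells of the support with top $v$ form a non-empty forest on these edges. So one of these edges occurs exactly once in the boundaries of the cells of the support. It has a non-zero coefficient in $\partial c$ and does not lie in $L$. This is a contradiction.

\medskip\noindent{\bf Step 4.} {\em Passing to graphs.}

Between two consecutive values of $\theta$ on $W$, the complex $M$ is the product of a level set and an interval. So by Step 3, $M$ is a graph of spaces whose vertex and edge spaces are trees. Crushing each component of each level set to a point therefore gives a homotopy equivalence from $M$ to a finite graph $R(M)$. The function $\theta$ descends to $R(M)$ and is strictly monotone on its edges. An enlargement induces a map $R(M)\to R(M')$ that preserves $\theta$, and hence preserves the complexity of loops.

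We show by induction on complexity that every loop in $R(M)$ becomes null-homotopic in an enlargement. After a first enlargement the loop is null-homologous. By Lemma \ref{graph} it is then null-homotopic, or it is homotopic to a product of conjugates of finitely many loops of smaller complexity. By induction these all become null-homotopic in a further enlargement. Hence $\pi_1(Y)=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We need the following reorientation theorem, which is also stated as Theorem 4.1 of \cite{HR17}.

\begin{theorem}[Huck and Rosebrock {\cite[Section 3]{HuR01}}]\label{huck}
Let $\cP$ be a compressed injective LOT without boundary reducible sub-LOTs. Then some of its edges can be reversed so that the following two graphs on its vertex set are trees: the graph with an edge $xz$ for each edge $[x,z,y]$, and the graph with an edge $yz$ for each edge $[x,z,y]$.
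\end{theorem}

A {\em block} of a LOT $\cP$ is a single vertex or a sub-LOT. A {\em decomposition} of $\cP$ is a family of disjoint blocks $\cT_1,\ldots,\cT_m$ that contains all vertices. Its {\em quotient} $\cP'$ is the LOT obtained by contracting each block to a vertex and replacing each remaining label by the block that contains it. Such quotients are used in \cite{HR17,HR20}. We note two facts.
\begin{itemize}
\item If $\cP$ is injective, so is $\cP'$. Indeed, a block with $r$ vertices uses $r-1$ of them as labels of its own edges. So at most one other edge has its label in this block.
\item The preimage of a sub-LOT of $\cP'$ is a sub-LOT of $\cP$.
\end{itemize}

The next lemma adapts the device of inverting generators from \cite[Section 4]{HR17}.

\begin{lemma}\label{signs}
Let $\cT_1,\ldots,\cT_m$, $m\ge2$, be a decomposition of a LOT $\cP$ whose quotient $\cP'$ is injective and prime. Then there are signs $\epsilon_1,\ldots,\epsilon_m\in\{1,-1\}$, depending only on $\cP'$, such that $K(\cP)$ passes the forest test relative to $K(\cT_1),\ldots,K(\cT_m)$. Here the syllables of type $i$ are the edge loops in $K(\cT_i)$ whose exponent sum is a positive multiple of $\epsilon_i$.
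\end{lemma}

\begin{proof}
Exponent sum is a homomorphism on $G(\cT_i)$, so no product of syllables of type $i$ is trivial. The outer cells correspond to the edges of $\cP'$.

Let $m=2$ and take $\epsilon_1=\epsilon_2=1$. There is one outer cell, coming from an edge $[x,z,y]$ with $x$ and $y$ in different blocks. If $z$ is in the block of $x$, put $U=z^{-1}xz$ and $V=y$. Otherwise put $U=x$ and $V=zyz^{-1}$. In both cases $U$ and $V$ are single syllables of different types, so the left and right graphs are single edges.

Let $m\ge3$. An edge of $\cP'$ labeled by one of its endpoints would be a proper sub-LOT. Deleting a vertex of valency one that is not a label would also leave a proper sub-LOT. Since $\cP'$ is prime, Theorem \ref{huck} therefore applies to it. Put $\epsilon_i=-1$ if $\cT_i$ is the label of a reversed edge, and $\epsilon_i=1$ otherwise. As $\cP'$ is injective, an edge is reversed exactly when its label has sign $-1$.

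Consider an outer cell with relation $xz=zy$. If the block of $z$ has sign $1$, we write the relation according to the signs of the blocks of $x$ and $y$:
\[
\begin{array}{llcll}
(1,1): & x\cdot z=z\cdot y, &\qquad& (1,-1): & x\cdot z\cdot y^{-1}=z,\\
(-1,1): & x^{-1}\cdot z\cdot y=z, && (-1,-1): & x^{-1}\cdot z=z\cdot y^{-1}.
\end{array}
\]
Each is an equation between positive words and describes the same attaching loop, up to cyclic permutation and inversion. In all four cases the first syllables lie in the blocks of $x$ and $z$, and the last syllables lie in the blocks of $y$ and $z$. If the block of $z$ has sign $-1$, we treat the relation $yz^{-1}=z^{-1}x$ in the same way. This interchanges the roles of $x$ and $y$. So the left and right graphs are the two trees of Theorem \ref{huck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on the number of vertices that $K(\cP)$ has non-positive immersions and property (H). If there is one vertex, $K(\cP)$ is a circle. Otherwise choose a decomposition $\cT_1,\ldots,\cT_m$ with $m\ge2$ and $m$ as small as possible. Its quotient is injective. It is also prime, since the preimage of a proper sub-LOT would give a decomposition with fewer blocks, and still at least two.

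The blocks are injective and have fewer vertices than $\cP$, so their complexes have both properties. By Lemma \ref{signs} and Theorems \ref{test} and \ref{H}, so does $K(\cP)$. This proves part 1, and part 2 follows from Lemma \ref{li}.

For part 3, note that contracting an edge labeled by one of its endpoints preserves injectivity and does not change the group. So we may assume that $\cP$ is compressed. Its relators are then cyclically reduced, and Proposition \ref{coherent} applies.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec:counter}

Contractible 2-complexes without non-positive immersions were found by Fisher \cite{Fi22} and by Chemtov and Wise \cite{CW22}. We produce the same failure in a LOT-complex by arranging that one of its 2-cells kills the meridian of a trefoil group.

Let $\cP$ have the vertices $p_0,\ldots,p_4$, $q_0,\ldots,q_4$, $s_1,s_2,s_3$ and the edges
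\[
\begin{array}{llll}
{[p_0,p_4,p_1]}, & [p_2,q_4,p_1], & [p_2,p_0,p_3], & [p_4,q_0,p_3],\\
{[q_0,p_4,q_1]}, & [q_2,q_4,q_1], & [q_2,p_0,q_3], & [q_4,q_0,q_3],\\
{[p_0,p_2,s_1]}, & [s_1,q_4,s_2], & [s_3,p_1,s_2], & [q_0,q_4,s_3].
\end{array}
\]
The underlying tree is the interval $p_4,\ldots,p_0,s_1,s_2,s_3,q_0,\ldots,q_4$. No edge is labeled by one of its endpoints, adjacent edges have different labels, and $p_4$ and $q_4$ are labels. So $\cP$ is reduced.

Let $c$ be the 2-cell of the last edge $[q_0,q_4,s_3]$, and let $K_0$ be $K(\cP)$ without $c$. We write $x^y=y^{-1}xy$ and put
\[
a=p_0q_0^{-1},\qquad b=p_4q_4^{-1}.
\]

\begin{lemma}\label{trefoil}
We have $\pi_1(K_0)=B*\langle q_0\rangle$, where $B=\langle a,b\mid aba=bab\rangle$. The boundary loop of $c$ represents $a^{-1}$.
\end{lemma}

\begin{proof}
The first three edges in each row eliminate the generators $p_j,q_j,s_j$ for $j=1,2,3$. The last edges of the first two rows leave the relations
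\[
p_4=p_0^{\,ba},\qquad q_4=q_0^{\,ba}.
\]
Take $a,b,q_0,q_4$ as generators. Given the second relation, the first is equivalent to $b=a^{ba}$, that is, to $bab=aba$. The second relation then eliminates $q_4$.

The third row gives $s_3=p_0^{\,g}$ with $g=p_2q_4p_1^{-1}$, and the edge $[p_2,q_4,p_1]$ gives $g=q_4$. So the boundary loop $q_0q_4s_3^{-1}q_4^{-1}$ of $c$ represents $q_0p_0^{-1}=a^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{trefoil}, $G(\cP)$ is obtained from $B*\langle q_0\rangle$ by killing $a$. So it is infinite cyclic.

Apply Lemma \ref{fold} to the inclusion $B\to\pi_1(K_0)$, choosing for $a$ the inverse of the boundary loop of $c$. This gives an immersion $X_1\to K_0$ with $X_1$ finite. The epimorphism $B\to\pi_1(X_1)$ is an isomorphism, because its composite with $\pi_1(X_1)\to\pi_1(K_0)$ is injective. So $H_1(X_1)\cong\mathbb Z$ and $\chi(X_1)\ge0$.

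Let $\ell$ be a prime. The assignment
\[
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
defines an epimorphism $B\to\mathrm{SL}_2(\mathbb F_\ell)$. So $B$ acts transitively on the non-zero vectors of $\mathbb F_\ell^2$, and $a$ fixes $\ell-1$ of them. The corresponding finite cover $X_2$ of $X_1$ is connected and has $\chi(X_2)\ge0$. It contains $\ell-1$ closed lifts of the boundary loop of $c$ with distinct initial vertices.

Attach a copy of $c$ along each of these lifts and call the result $X$. By uniqueness of lifting, two of the lifts never pass through the same vertex at the same position of the loop. Hence $X\to K(\cP)$ is an immersion, and $\chi(X)\ge\ell-1$.
\end{proof}

The example also refutes the weaker forms of the conjecture. It has immersions with $\chi(X)>1$ and its fundamental group is non-trivial. By \cite[Proposition 2.7]{JL25}, it therefore fails to have non-positive immersions even if ``contractible'' is replaced by ``simply connected'' in the definition.

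\section{Further consequences and applications}\label{sec:further}

The method only needs the quotient to be injective, and the blocks may be arbitrary. Parts 1 and 2 of the next theorem extend Theorems 5.1 and 6.1(1) of \cite{HR17}. The proof of part 3 follows the scheme of \cite{HR25}, with Lemma \ref{collapse} in place of the hypothesis DR(2).

\begin{theorem}\label{blocks}
Let $\cT_1,\ldots,\cT_m$ be a decomposition of a LOT $\cP$ whose quotient $\cP'$ is injective.
\begin{enumerate}
\item Each homomorphism $G(\cT_i)\to G(\cP)$ is injective.
\item If all $K(\cT_i)$ are aspherical, so is $K(\cP)$.
\item If all $G(\cT_i)$ are locally indicable, so is $G(\cP)$.
\item If all $K(\cT_i)$ have non-positive immersions, so does $K(\cP)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Suppose that $\cP'$ has a proper sub-LOT, with preimage $\cT$. Apply the induction hypothesis first to $\cT$, and then to the decomposition of $\cP$ in which $\cT$ is a single block. This settles that case, so we may assume that $\cP'$ is prime. Then $K=K(\cP)$ passes the forest test by Lemma \ref{signs}, and part 4 follows from Theorem \ref{test}.

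By the same lemma, $K(\cP')$ passes the test relative to $m$ circles, with the same signs. The natural homomorphism $G(\cP)\to G(\cP')$ takes positive words to positive words. By Corollary \ref{nocycle} for $K(\cP')$, no positive word lies in its kernel $N$. Let $X$ be the cover of $K$ with fundamental group $N$. Then neither $X$ nor $\widetilde K$ contains a directed cycle, and Lemma \ref{collapse} applies to both.

For $\widetilde K$ the lemma shows that the pieces are simply connected, which is part 1. If the pieces are aspherical, it shows that every $\widetilde K^*_\cD$ is aspherical, which gives part 2.

For $X$ the lemma shows that $N$ is the direct limit of the groups $\pi_1(X^*_\cD)$, and that each of these is a free product of a free group and subgroups of the $G(\cT_i)$. Local indicability passes to subgroups, free products, direct limits and extensions. Since $G(\cP')$ is locally indicable by Theorem \ref{main}, part 3 follows.
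\end{proof}

The test also gives coherence outside the class of LOT-groups.

\begin{corollary}
The group of a finite cycle-free Adian presentation is coherent.
\end{corollary}

\begin{proof}
The presentation complex passes the forest test relative to circles. Its relators are cyclically reduced because the left and right graphs have no loops. Apply Theorems \ref{test} and \ref{H} and Proposition \ref{coherent}.
\end{proof}

Finally, the Wirtinger presentation of a long alternating virtual knot diagram is the presentation of an injective LOT \cite[Section 6]{HR17}. Locally indicable groups are left-orderable \cite{BH72}. So Theorem \ref{main} gives:

\begin{corollary}
The group of a long alternating virtual knot diagram is locally indicable, left-orderable and coherent.
\end{corollary}

\end{document}
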